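\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\e}{{\rm e}}
\newcommand{\xP}{x_{\mathbb P}}
\newcommand{\betaH}{\beta_{\rm H}}
\newcommand{\etamax}{\eta_{\rm max}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\avz}[1]{\left\langle #1\right\rangle_{z}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\title{Rapidity Gaps, $\xP$ and the Single-Particle Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that momentum conservation confines the distribution of the edge
of a rapidity gap, at fixed $\xP$, between two curves computed from the
single-particle inclusive spectrum. The bounds hold for arbitrary
correlations between longitudinal momenta and for any detector
threshold, and they are optimal in a high-multiplicity limit. For
independent Gaussian transverse momenta, a log-concave spectrum and no
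threshold, they fix the constant in Collins's relation between
$\etamax$ and $\xP$ to $\pm0.145$.
\end{abstract}

\maketitle

\section{Introduction}

Diffractive cross sections are calculated as functions of the
fractional momentum loss $\xP$ of the proton, but they are often
measured as functions of $\etamax$, the pseudo-rapidity of the edge of
the gap. Collins \cite{Collins} connected the two variables by
\begin{equation}
  \ln\frac{1}{\xP}=C-\etamax-\ln\frac{1}{1-\betaH}
                   +\ln\frac{E}{900\GeV}.
\label{collins}
\end{equation}
He replaced the particle density by a step function, estimated that
the gap ends one unit beyond the step, and found $C=8.5$. His argument
gives no error estimate and leaves out fluctuations and detector
thresholds. He reported that the result disagreed with CDF data in
both normalization and slope.

Later analyses, such as that of ATLAS \cite{ATLAS}, obtain the relation
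from event generators. Khoze et al.\ \cite{KKMRZ} found that generated
gap rates depend strongly on the threshold, and at low thresholds on
the hadronization model too. There are analytic formulae for gap
probabilities in models with short-range order \cite{KQT}, and in terms
of multiplicity distributions or correlations of all orders
\cite{Pumplin,LGU}. Each approach needs a description of the
multiparticle correlations.

I will show how little of that description is really needed. First I
derive upper and lower bounds on the whole distribution of $\etamax$
from the single-particle spectrum, Eq.\ (\ref{main}). The upper bound
is the first of a sequence that decreases to the exact answer. Then I
calculate $C$ for Gaussian transverse momenta, with a guaranteed error,
Eq.\ (\ref{C.window}). Next I prove that the bounds are optimal at high
multiplicity, by finding all the limiting gap distributions compatible
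with a given spectrum. Finally I evaluate the effect of a threshold.

The ingredients are classical: the momentum sum rule \cite{DFV},
Jensen's inequality, and the momentum-weighted sampling that
probabilists use to define the structural distribution of a random
partition \cite{PY}. The resulting bounds on gaps and their optimality
are, to my knowledge, new.

\section{Kinematics, inclusive spectra}

\subsection{Definitions}

Consider $p+\bar p\to p'+X$, with the proton moving in the $+z$
direction with energy $E$. Write $k^+=(k^0+k^3)/\sqrt2$ and
$\xP=1-p'^+/p^+$. As in Ref.\ \cite{Collins}, $\betaH$ is the share of
the $+$ momentum of $X$ taken by the products of a hard scattering. The
remaining particles form the underlying event, and for them I define
\begin{equation}
  W=\sum_i (k_i^0+k_i^3)=2E\,\xP(1-\betaH)+O(m_p^2/E).
\end{equation}
All probabilities, and all event averages $\av{\cdots}$, are taken at
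fixed $W$.

A \emph{hit} is a detected particle of the underlying event whose
pseudo-rapidity exceeds a given value $\eta$. Thresholds, efficiencies
and acceptance are all part of the meaning of ``detected''. The
quantity to be calculated is
\begin{equation}
  P(\eta)={\rm Prob}(\mbox{no hit})={\rm Prob}(\etamax\le\eta).
\end{equation}
(To let jets spoil the gap too, include them in the underlying event
and set $\betaH=0$.) On dropping the $O(m_p^2/E)$ term, Eq.\
(\ref{collins}) holds in each event if $C$ is the random variable
\begin{equation}
  C=\etamax-\ln\frac{W}{1800\GeV}.
\end{equation}

\subsection{Emitters}

I describe an event by a finite or countable list of \emph{emitters}.
Emitter $i$ carries a fraction $z_i>0$ of $W$, so that
\begin{equation}
  \sum_i z_i=1 \quad\mbox{in every event}.
\label{sum.rule}
\end{equation}
It has a label $c_i$, which includes $z_i$. The joint distribution of
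the labels is arbitrary. My one hypothesis is that, once the labels are
given, the emitters produce hits independently, and emitter $i$
produces none with a probability $h(c_i)$.

How much this assumes depends on what is put in the labels.
\begin{itemize}
\item[(a)] The emitters are the final particles, and the label records
  the whole momentum and whether the particle is detected. Then $h$ is
  0 or 1, and \emph{nothing is assumed}.
\item[(b)] The emitters are resonances or clusters, labeled by species
  and momentum. The assumption is that they decay and are detected
  independently.
\item[(c)] The emitters are hadrons, and the label omits the transverse
  momentum. The assumption is that transverse momenta and detection are
  independent at given labels.
\end{itemize}
In each case the multiplicity distribution and the correlations among
the $z_i$, of short or long range, are unrestricted.

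For a function $F$ of one label, define
\begin{equation}
  \avz{F}=\Big\langle\sum_i z_i F(c_i)\Big\rangle .
\end{equation}
This depends only on the single-emitter inclusive spectrum, and by Eq.\
(\ref{sum.rule}) it is a normalized average. When $z$ has a density in
this average, I call it $f(z)$. The mean number of emitters in $dz$ is
then $f(z)\,dz/z$, so $f(0)$ is the height of the rapidity plateau.

\section{Relation between the gap and $\xP$}

\subsection{Bounds on the gap probability}

Let $N$ be the mean number of hits, and define
\begin{equation}
  V(c)=-\frac{\ln h(c)}{z}\in[0,\infty],\qquad
  U_n=\Big\langle\Big(\sum_i z_i\,\e^{-V(c_i)/n}\Big)^{n}\Big\rangle .
\end{equation}
Expanding the power shows that $U_n$ involves the inclusive
distributions of at most $n$ emitters. I will show that
\begin{equation}
  \boxed{\;\max\left\{1-N,\ \e^{-\avz{V}}\right\}
     \ \le\ P(\eta)\ \le\ \avz{\e^{-V}}\;}
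\label{main}
\end{equation}
and that
\begin{equation}
  \avz{\e^{-V}}=U_1\ge U_2\ge U_3\ge\cdots,\qquad
  \lim_{n\to\infty}U_n=P(\eta).
\label{hierarchy}
\end{equation}

\paragraph{Lower bounds.}
The probability of at least one hit cannot exceed $N$, so $P\ge1-N$.
Write $V_i=V(c_i)$. At given labels the probability of no hit is
$\prod_i h(c_i)$, so
\begin{equation}
  P=\av{\e^{-\Lambda}},\qquad \Lambda=\sum_i z_iV_i .
\label{Lambda}
\end{equation}
Since $\av{\Lambda}=\avz{V}$, Jensen's inequality for the average over
events gives $P\ge\e^{-\avz{V}}$.

\paragraph{Upper bounds.}
By Eq.\ (\ref{sum.rule}) the $z_i$ are probability weights within a
single event, so Jensen's inequality can also be used there. Put
$a_n=\sum_iz_i\e^{-V_i/n}$. Convexity of the exponential gives
$a_n\ge\e^{-\Lambda/n}$. Concavity of $x^{n/(n+1)}$ gives
$a_{n+1}\le a_n^{n/(n+1)}$. Hence
$a_n^n\ge a_{n+1}^{n+1}\ge\e^{-\Lambda}$, and averaging gives
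$U_n\ge U_{n+1}\ge P$.

Momentum conservation is essential here. Without it, all the particles
could be collected into a few very crowded events, and any inclusive
spectrum would allow $P$ to be arbitrarily close to 1.

\paragraph{Convergence.}
Let $\Lambda_n=\sum_iz_i\,n(1-\e^{-V_i/n})$. Then $a_n=1-\Lambda_n/n$,
so
\begin{equation}
  \e^{-\Lambda}\le a_n^n\le\e^{-\Lambda_n}.
\end{equation}
The function $n(1-\e^{-V/n})$ increases to $V$ as $n\to\infty$, even
when $V=\infty$. Thus $\Lambda_n$ increases to $\Lambda$, and bounded
convergence completes the proof of Eq.\ (\ref{hierarchy}). From
$V-n(1-\e^{-V/n})\le V^2/2n$ we also get
\begin{equation}
  0\le U_n-P\le\frac{\avz{V^2}}{2n}.
\end{equation}

In case (a) this last estimate is empty, but a threshold supplies
another. Let $Z$ be the total fraction carried by hits. Then
$U_n=\av{(1-Z)^n}$, an integrated energy correlator \cite{BBEL} with
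$+$ momentum in place of energy. Suppose that hits must have $p_T>Q$.
Each then has $z\ge\delta\equiv Q\e^{\eta}/W$, so either $Z=0$ or
$Z\ge\delta$. Only events of the second kind contribute to $U_n-P$, and
$U_n-U_{n+1}=\av{Z(1-Z)^n}$. Therefore, for $\delta\le1$,
\begin{equation}
  0\le U_n-P\le
  \min\left\{(1-\delta)^n,\ \frac{U_n-U_{n+1}}{\delta}\right\}.
\end{equation}
So the convergence is exponential, for any dynamics whatever. By
contrast, the usual alternating series for $P$ in factorial moments can
diverge. It does so for a geometric multiplicity distribution with
$N>1$.

\paragraph{Correlated emitters.}
Suppose that at given labels the emitters fall into $d$ classes, and
are independent only within each class. The probability of no hit is at
most the smallest of the $d$ probabilities for the separate classes. It
is therefore at most their geometric mean, $\e^{-\Lambda/d}$. The
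previous arguments then give
\begin{equation}
  1-N\le P\le\avz{\e^{-V/d}}.
\label{classes}
\end{equation}
With $d=2$ this covers the local compensation of transverse momentum
among the primary hadrons of Field and Feynman \cite{FF}. There
${\bf p}_{Ti}={\bf q}_i-{\bf q}_{i-1}$, with independent ${\bf q}_i$,
and the classes are the even and the odd ranks. In the Lund model
\cite{Lund} the fractions depend on the transverse masses, and I claim
for it only the results of case (a).

\subsection{Gaussian transverse momenta}
\label{sec:gauss}

\paragraph{Exact distribution of the edge.}
Take case (c), with massless hadrons that are all detected. Let
$p_{Ti}^2$ be exponentially distributed with mean $p_{0i}^2$, the width
$p_{0i}$ being part of the label. Then
\begin{equation}
  \etamax=\frac12\ln\Big(W^2\sum_i\frac{z_i^2}{p_{0i}^2}\Big)
          +\frac{G}{2},
\label{gumbel}
\end{equation}
where $G$ is independent of the labels and has the Gumbel distribution,
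${\rm Prob}(G\le x)=\exp(-\e^{-x})$.

To derive this, note that $z_iW=p_{Ti}\e^{\eta_i}$. A hadron fails to
be a hit exactly when $p_T\ge zW\e^{-\eta}$, so
\begin{equation}
  h=\exp\left(-z^2W^2\e^{-2\eta}/p_0^2\right),\qquad
  V=zW^2\e^{-2\eta}/p_0^2 .
\end{equation}
The product of the $h$'s is the distribution function of the right-hand
side of Eq.\ (\ref{gumbel}) at given labels. (This is the familiar rule
for the minimum of independent exponential variables.)

The mean of $G$ is Euler's constant $\gamma$, and its variance is
$\pi^2/6$. Thus no longitudinal dynamics can bring the standard
deviation of $\etamax$ below $\pi/\sqrt{24}\simeq0.64$. Jensen's
inequality for the logarithm, used within an event for the lower bound
and over events for the upper, gives
\begin{equation}
  \frac12\avz{\ln\frac{zW^2}{p_0^2}}
  \le\av{\etamax}-\frac{\gamma}{2}
  \le\frac12\ln\avz{\frac{zW^2}{p_0^2}} ,
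\label{mean}
\end{equation}
whenever the outer averages are finite. The widths may be correlated
with each other and with the $z_i$ in any way. So Eq.\ (\ref{mean})
also covers spectra that are mixtures of Gaussians.

\paragraph{Bounds from a single moment.}
Now let the width $p_0$ be the same for all hadrons, and let $f$ be
log-concave. Define
\begin{equation}
  \tau=\frac{\avz{z}W^2\e^{-2\eta}}{p_0^2},\qquad
  C_0=\ln\frac{1800\GeV}{p_0}+\frac12\ln\avz{z}.
\end{equation}
I will show that
\begin{equation}
  \e^{-\tau}\le P(\eta)\le\frac{1}{1+\tau},
\label{logistic}
\end{equation}
and hence that the mean and the median of $C$ obey
\begin{equation}
  \boxed{\;C_0\le\av{C}\le C_0+\frac{\gamma}{2},\qquad
  C_0\le C_{\rm med}\le C_0-\frac12\ln\ln2 .\;}
\label{C.window}
\end{equation}
These intervals have lengths $0.289$ and $0.183$.

Since $\avz{V}=\tau$, the lower bound in Eq.\ (\ref{logistic}) is
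contained in Eq.\ (\ref{main}). For the upper bound I use a standard
sign-change argument \cite{KN}. Let $f_0$ be the exponential density on
$(0,\infty)$ with mean $\avz{z}$. Because $\ln(f/f_0)$ is concave,
$f>f_0$ precisely on an interval, with ends $a<b$. Let $L(z)$ be the
linear function that equals $\e^{-V(z)}$ at $a$ and $b$. By convexity,
$\e^{-V}-L$ is nonpositive inside the interval and nonnegative outside.
So $(\e^{-V}-L)(f-f_0)\le0$. But $\int L\,(f-f_0)\,dz=0$, since $f$ and
$f_0$ have the same normalization and mean. Hence
$\avz{\e^{-V}}\le\int\e^{-V}f_0\,dz=1/(1+\tau)$.

The two sides of Eq.\ (\ref{logistic}) are themselves distribution
functions. In terms of $C$, the right side is a logistic distribution
with mean and median $C_0$, and the left side is the distribution of
$C_0+G/2$. This proves Eq.\ (\ref{C.window}).

If independence holds only within each of two classes, the same
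argument applies to Eq.\ (\ref{classes}). Since $1-h\le-\ln h$ implies
$N\le\tau$, the result is
\begin{equation}
  1-\tau\le P(\eta)\le\frac{1}{1+\tau/2},\qquad
  |C_{\rm med}-C_0|\le\frac12\ln2 .
\label{string}
\end{equation}

For example, $f(z)=\rho(1-z)^{\rho-1}$ with $\rho\ge1$ is log-concave.
It has plateau height $dN/dy=\rho$ and $\avz{z}=1/(\rho+1)$, so $C_0$
contains $-\frac12\ln(\rho+1)$. Collins's constant contains $-\ln\rho$.
Thus the distance from his step to the edge of the gap, which he
estimated as one unit, grows like $\frac12\ln\rho$.

\paragraph{Hadron masses.}
Keep a common width and independent transverse momenta, and suppose
that $f\le\rho$, $\eta>0$ and $W\ge2m$. Then giving the hadrons masses
of at most $m$ increases $P$ by no more than
\begin{equation}
  \frac{4\rho m^2}{p_0^2}\,\e^{-2\eta}
  \left(\frac12+\ln\frac{W}{2m}\right).
\label{mass}
\end{equation}
Indeed, a hadron of mass $m$ with $w=zW$ is a hit when
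$k^3>p_T\sinh\eta$. This means $p_T<p_*$, where
$p_*=\sqrt{w^2\cosh^2\eta-m^2}-w\sinh\eta$ for $w>m$, and $p_*=0$
otherwise. We have $\e^{-\eta}(w-2m^2/w)\le p_*\le w\e^{-\eta}$. So the
mass lowers $-\ln h=p_*^2/p_0^2$ by at most
$\e^{-2\eta}\min(w^2,4m^2)/p_0^2$. Integration with $\rho\,dz/z$ bounds
the mean change in $\Lambda$, and hence the change in $P$, by
(\ref{mass}).

\subsection{Optimality of the bounds}

Could a better argument extract more from the same spectrum? I will
show that it could not, in the limit of many emitters that each have a
small chance of spoiling the gap.

Let the label be just $z$. Fix a nonincreasing probability density
$\phi$ on $(0,1]$, extended by zero, and for $K\ge1$ put
\begin{equation}
  f_K(z)=K\phi(Kz),\qquad V=v(Kz),\qquad 0\le v\le v_0 .
\end{equation}
The plateau height is proportional to $K$. In any ensemble of events
with spectrum $f_K$, the measure $\nu=\sum_iz_i\delta_{Kz_i}$ is a
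random probability measure on $(0,1]$ with mean $\phi(s)\,ds$. By Eq.\
(\ref{Lambda}), $P=\av{\exp(-\int v\,d\nu)}$.

There is a converse. \emph{Given any random probability measure $\nu$
with mean $\phi(s)\,ds$, there is an ensemble that obeys Eq.\
(\ref{sum.rule}), has exactly the spectrum $f_K$, and satisfies}
\begin{equation}
  \left|P-\av{\e^{-\int v\,d\nu}}\right|\le3v_0K^{-1/3}
\label{converse}
\end{equation}
\emph{simultaneously for all measurable $v$ with $0\le v\le v_0$.}
This identifies all the possible gap distributions as $K\to\infty$. The
proof has two steps.

\subsubsection{Events with nearly equal fractions}

Let $f$ be a nonincreasing probability density on $(0,1]$. It follows
from Pitman and Yor \cite{PY} that some ensemble has this spectrum. I
need one in which the fractions within an event are nearly all equal.

For $0<\zeta\le1$ put $r(\zeta)=1-\zeta\lfloor1/\zeta\rfloor<\zeta$. An
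event of type $\zeta$ has $\lfloor1/\zeta\rfloor$ emitters of fraction
$\zeta$. The remainder $r$ is divided by repeatedly removing a
uniformly distributed share of what is left. The $l$th piece has
density $\ln^{l-1}(r/z)/[r\,(l-1)!]$ on $(0,r)$. These densities sum to
$1/z$, so the remainder contributes 1 to the momentum-weighted spectrum
on $(0,r)$. A mixture of types with density $g$ therefore has spectrum
$f$ if
\begin{equation}
  [1-r(z)]\,g(z)+B(z)=f(z),\qquad
  B(z)=\int_{r(\zeta)>z}g(\zeta)\,d\zeta .
\label{g}
\end{equation}

Solve this equation successively on the intervals
$I_j=(\frac1{j+1},\frac1j]$. On $I_j$ we have $r<1/(j+1)$, so for
$z\in I_j$ the integral $B(z)$ involves only $\zeta>1/j$. Thus Eq.\
(\ref{g}) determines $g$, and we must check that $g\ge0$.

On $I_1$ this is clear, since $B=0$ there. Let $j\ge2$, suppose that
$g\ge0$ on $(1/j,1]$, and let $M_j$ be its integral over that range.
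The events with $\zeta>1/j$ reproduce $f$ on $(1/j,1]$. Each of these
types puts a mean fraction $\min(r,1/j)\le1/j$ of its momentum into
emitters with $z\le1/j$. Hence
\begin{equation}
  M_j\left(1-\frac1j\right)\le\int_{1/j}^1f\,dz
  \le\left(1-\frac1j\right)f(1/j).
\end{equation}
So on $I_j$ we have $B(z)\le M_j\le f(1/j)\le f(z)$, and $g\ge0$ there
too. Integrating Eq.\ (\ref{g}) then gives $\int g\,d\zeta=1$.

If $f$ vanishes above $b$, then so does $g$, and $(1-b)g\le f$.
Consequently $\int\min(f,g)\,dz\ge1-b$. There is therefore a fixed
random rule that converts a variable of density $f$ into one of density
$g$, and that changes its value with probability at most $b$.

\subsubsection{Arbitrary correlations}

Let $J=\lfloor K^{2/3}\rfloor$ and $b=J/K$. Apply the construction just
given to $f=f_{K/J}$, which vanishes above $b$. To generate an event,
first draw $\nu$, and then draw $s_1,\dots,s_J$ independently from
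$\nu$. Averaged over $\nu$, each $bs_l$ has density $f_{K/J}$. Convert
it into a variable $\zeta_l$ of density $g$. For each $l$, generate an
event of type $\zeta_l$ and multiply all its fractions by $1/J$. The
full event is the union of these $J$ blocks.

The fractions sum to 1, and the spectrum is $Jf_{K/J}(Jz)=f_K(z)$.
Except with probability at most $b$, we have $\zeta_l=bs_l$. In that
case all but a share $r<b$ of the block's momentum is in emitters with
$Kz=s_l$. Therefore
\begin{equation}
  \Big\langle\Big|\Lambda-\frac1J\sum_lv(s_l)\Big|\Big\rangle
     \le2bv_0 ,\qquad
  \Big\langle\Big|\frac1J\sum_lv(s_l)-\int v\,d\nu\Big|\Big\rangle
     \le\frac{v_0}{2\sqrt J}.
\end{equation}
The second inequality holds because, at given $\nu$, the $v(s_l)$ are
independent and have variance at most $v_0^2/4$. Now use
$|\e^{-x}-\e^{-y}|\le|x-y|$ for $x,y\ge0$, together with
$K^{2/3}/2\le J\le K^{2/3}$. This proves Eq.\ (\ref{converse}).

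If $\nu$ is $\phi(s)\,ds$ in every event, $P$ tends to $\e^{-\avz V}$.
If $\nu$ is a point mass at a random $s$ of density $\phi$, it tends to
$\avz{\e^{-V}}$. Mixtures of these two ensembles fill the interval in
between, so Eq.\ (\ref{main}) is optimal in the limit.

In the Gaussian case $v(s)=\tau s/\!\int s'\phi(s')\,ds'$, which is
bounded at fixed $\tau$. Choose $\phi\propto\e^{-\lambda s}$, which is
log-concave, and let $K\to\infty$ and then $\lambda\to\infty$. The two
ensembles approach the two sides of Eq.\ (\ref{logistic}) for every
$\tau$. The means converge as well, because the difference of the two
sides is integrable in $\eta$. So none of the constants in Eq.\
(\ref{C.window}) can be improved.

\subsection{Numerical values}

Collins used 2 charged particles per unit of pseudo-rapidity and a mean
transverse energy of $0.3\GeV$. I take massless hadrons with
$\av{p_T}=0.3\GeV$ at every $z$, and $f(z)=3(1-z)^2$, whose plateau
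height allows for neutral particles. This shape is an illustration, not
a measurement. It has $\avz z=1/4$ and $\avz{\ln z}=-11/6$. For a
Gaussian spectrum, $p_0=2\av{p_T}/\sqrt\pi=0.3385\GeV$.

\paragraph{No threshold.}
For the Gaussian spectrum the results are as follows.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Correlations of transverse momenta & Result & From\\
\hline
arbitrary & $7.19\le C_{\rm med}\le8.24$ & Eq.\ (\ref{main}), case (a)\\
nearest neighbors & $7.53\le C_{\rm med}\le8.24$ & Eq.\ (\ref{string})\\
none & $7.88\le C_{\rm med}\le8.07$ & Eq.\ (\ref{C.window})\\
none & $7.95\le\av{C}\le8.18$ & Eq.\ (\ref{mean})\\
\hline
\end{tabular}
\end{center}
The first line assumes nothing but the inclusive spectrum. To check it,
put $t=W\e^{-\eta}/p_0$, which corresponds to $C=8.579-\ln t$. Then
Eq.\ (\ref{main}) gives
\begin{equation}
  1-\frac{t^2}{4}\le P\le\int_0^\infty3(1-z)^2\e^{-z^2t^2}dz
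  =3\left(\frac{\sqrt\pi}{2t}-\frac1{t^2}+\frac{\sqrt\pi}{4t^3}\right).
\end{equation}
The left side is $1/2$ at $t=\sqrt2$, and the right side is $0.498$ at
$t=4$. For independent pions with $W=18\GeV$ and $\tau=1$, the mass
correction (\ref{mass}) is less than $0.014$.

The exponential spectrum $dN/dp_T^2\propto\e^{-p_T/T}$, with
$T=0.15\GeV$, is a mixture of Gaussians, because $\e^{-\sqrt x}$ is
completely monotone. Its value at $p_T=0$ gives
$\av{p_0^{-2}}=1/(2T^2)$, and
$\av{\ln p_0}-\gamma/2=\av{\ln p_T}=\ln T+1-\gamma$. Eq.\ (\ref{mean})
then gives $8.05\le\av C\le8.65$, a range that contains Collins's
value.

\paragraph{With a threshold.}
Return to independent Gaussian transverse momenta, and detect only
hadrons with $p_T>Q=0.4\GeV$, the CDF threshold quoted in Ref.\
\cite{Collins}. The detected share is $q=\e^{-4\pi/9}=0.2475$. Put
$z_0=Q\e^\eta/W$, which corresponds to $C=\ln(4500z_0)$. Then $h=1$ for
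$z\le z_0$, and
\begin{equation}
  h=1-q+q^{(z/z_0)^2}\quad\mbox{for } z>z_0 .
\end{equation}

At $z_0=0.13$, the inequality $h\ge1-q$ gives
\begin{equation}
  \avz V\le3\ln\frac{1}{1-q}
  \left(\ln\frac1{z_0}-\frac32+2z_0-\frac{z_0^2}{2}\right)<0.68<\ln2 ,
\end{equation}
so $P>1/2$.

At $z_0=0.055$, split the integral $\avz{\e^{-V}}=\int f\,h^{1/z}dz$ at
$1.25z_0$ and $2z_0$. The first range has weight less than $0.193$. The
second has weight less than $0.103$, and there $h^{1/z}<0.27$. In the
third, $h<\e^{-a}$ with $a=0.279$. Its contribution is therefore at
most
\begin{equation}
  \int_0^13(1-z)^2\e^{-a/z}dz=3[E_2(a)-2E_3(a)+E_4(a)]<0.276 ,
\end{equation}
where the exponential integrals are $E_2=0.48870$, $E_3=0.31010$ and
$E_4=0.22334$. The three contributions give $P<0.497$. Hence
\begin{equation}
  5.5<C_{\rm med}<6.4 .
\label{threshold}
\end{equation}
For this spectrum the threshold moves the median edge back by between
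1.5 and 2.6 units, whatever the longitudinal correlations. This
supports Collins's suggestion that the threshold matters for the
normalization.

\paragraph{Slope.}
The threshold enters only through $z_0$. If the inclusive spectrum is
the same at all $W$, then Eq.\ (\ref{threshold}) holds at all $W$, even
when the longitudinal correlations change with $W$. The median of
$\etamax$, plotted against $\ln\xP$ at fixed $\betaH$, then stays in a
band of unit slope and height $0.9$. A detector that ends at $\eta_A$
does not alter this while $W\le Q\e^{\eta_A}$, since no hadron above
threshold can then go beyond $\eta_A$.

A slope that leaves the band must therefore have a cause other than the
threshold. The candidates are the acceptance at larger $W$, jets that
set the edge, hadron masses at small $W$, a variation of the spectrum
or of $\betaH$ with $\xP$, and correlated transverse momenta. I have
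not reanalyzed the CDF data, and so cannot say which applies to them.
With a tagged proton, the inclusive spectrum and the gap distribution
can be measured in the same events, and Eq.\ (\ref{main}) can then be
applied with no adjustable parameter.

\begin{thebibliography}{99}

\bibitem{Collins} J. C. Collins, ``Light-cone Variables, Rapidity and
All That,'' hep-ph/9705393.

\bibitem{ATLAS} ATLAS Collaboration, Eur.\ Phys.\ J.\ C {\bf 72}, 1926
(2012), arXiv:1201.2808.

\bibitem{KKMRZ} V. A. Khoze, F. Krauss, A. D. Martin, M. G. Ryskin and
K. C. Zapp, Eur.\ Phys.\ J.\ C {\bf 69}, 85 (2010), arXiv:1005.4839.

\bibitem{KQT} A. Krzywicki, C. Quigg and G. H. Thomas, Phys.\ Lett.\ B
{\bf 57}, 369 (1975).

\bibitem{Pumplin} J. Pumplin, ``Multiplicity Distributions and Rapidity
Gaps,'' hep-ph/9407332.

\bibitem{LGU} S. Lupia, A. Giovannini and R. Ugoccioni, ``Clan
Structure Analysis and Rapidity Gap Probability,'' hep-ph/9407325.

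\bibitem{DFV} C. E. DeTar, D. Z. Freedman and G. Veneziano, Phys.\
Rev.\ D {\bf 4}, 906 (1971).

\bibitem{PY} J. Pitman and M. Yor, ``Random discrete distributions
derived from self-similar random sets,'' Electron.\ J.\ Probab.\
{\bf 1}, paper 4 (1996).

\bibitem{BBEL} C. L. Basham, L. S. Brown, S. D. Ellis and S. T. Love,
Phys.\ Rev.\ Lett.\ {\bf 41}, 1585 (1978).

\bibitem{FF} R. D. Field and R. P. Feynman, Nucl.\ Phys.\ B {\bf 136},
1 (1978).

\bibitem{Lund} B. Andersson, G. Gustafson, G. Ingelman and
T. Sj\"ostrand, Phys.\ Rep.\ {\bf 97}, 31 (1983).

\bibitem{KN} S. Karlin and A. Novikoff, Pacific J.\ Math.\ {\bf 13},
1251 (1963).

\end{thebibliography}

\end{document}
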